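\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,enumerate}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\scr}[1]{\mathscr{#1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cc}[1]{\llbracket #1\rrbracket}
\newcommand{\BMO}{\mathit{BMO}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\st}{st}

\begin{document}

\title[Classification of multi--parameter $H^1$ and BMO]
{Localization and isomorphic classification of multi--parameter $H^1$ and BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to Banach space isomorphism the dyadic $H^1$ and BMO spaces of all multi--parameter groups of diagonal dilations that contain a contraction. Two such spaces are isomorphic precisely when the weight rays of the groups are linearly equivalent. Thus the Hardy space of the Zygmund dilations is not isomorphic to any product Hardy space, and two parameters already produce a continuum of isomorphic types. The proof passes to a finite dimensional factorization problem and shows that bounded factorizations must respect the order of the side lengths of dyadic rectangles.
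\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\noindent
Let $\scr D_r$ be the set of dyadic subintervals of $[0,1)$ of length $2^{-r}$. Each $\lambda\in\N_0^d$ determines a partition of the unit cube into the dyadic rectangles of \emph{level} $\lambda$,
\[
 \scr R_\lambda=\{R=R_1\times\dots\times R_d : R_i\in\scr D_{\lambda_i}\}.
\]
Let $h_R$ be the tensor product of the $L^\infty$ normalized Haar functions of the sides of $R$. For $\Lambda\subset\N_0^d$, the space $H^1(\Lambda)$ is obtained by completing the span of all $h_R$ with level in $\Lambda$ with respect to
\[
 \Big\|\sum c_Rh_R\Big\|_{H^1}=\int_{[0,1)^d}\Big(\sum c_R^2\one_R\Big)^{1/2}.
\]
We call its dual $\BMO(\Lambda)$. Up to constants depending only on $d$, the dual norm is
\begin{equation}\label{eq:bmo}
 \Big\|\sum c_Rh_R\Big\|_{\BMO}
 =\sup_\Omega\Big(\frac1{|\Omega|}\sum_{R\subset\Omega}c_R^2|R|\Big)^{1/2},
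\end{equation}
where $\Omega$ runs through the sets of positive measure; see \cite{Be,CF,LaM}. The choice $\Lambda=\N_0^d$ gives the product spaces $H^1(\delta^d)$ and $\BMO(\delta^d)$.

A \emph{dilation group} will be a linear subspace $L\subset\R^d$ which contains a vector with strictly positive coordinates. An element $v\in L$ acts by $x\mapsto(2^{-v_i}x_i)_{i=1}^d$, and $\dim L$ is the number of parameters. A \emph{scale set} for $L$ is a set $\Lambda\subset\N_0^d$ at finite Hausdorff distance from $L_+=L\cap[0,\infty)^d$. The best known example beyond the product case is the Zygmund group $\{(s,t,s+t)\}$, with the rectangles $I\times J\times K$ satisfying $|K|=|I||J|$. For the harmonic analysis of these groups see \cite{RS,FP,HLMV}.

The \emph{weight rays} of $L$ are the half--lines in $L^*$ spanned by the functionals $v\mapsto v_i$, counted without multiplicity. We call $L$ and $L'$ \emph{equivalent} if the adjoint of some linear bijection $L\to L'$ maps the set of weight rays of $L'$ onto that of $L$. Our main theorem says that the Banach space remembers exactly this configuration.

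\begin{thm}[\textbf{Main Theorem}]\label{thm:main}
Let $\Lambda$, $\Lambda'$ be scale sets for dilation groups $L\subset\R^d$, $L'\subset\R^{d'}$. The following are equivalent.
\begin{enumerate}[(i)]
\item $H^1(\Lambda)$ is isomorphic to $H^1(\Lambda')$.
\item $\BMO(\Lambda)$ is isomorphic to $\BMO(\Lambda')$.
\item $L$ and $L'$ are equivalent.
\end{enumerate}
\end{thm}

We also determine when one of these BMO spaces is complemented in another. Put $[d]=\{1,\dots,d\}$. We write $L\preceq L'$ if there are linear maps $\Phi_n:L\to L'$, a map $\pi:[d]\to[d']$ and numbers $c_{n,i}>0$ such that
\begin{equation}\label{eq:degeneration}
 \lim_{n\to\infty}c_{n,i}\,(\Phi_nv)_{\pi(i)}=v_i,\qquad v\in L,\ i\in[d].
\end{equation}
Thus each weight ray of $L$ is a limit of pull--backs of a weight ray of $L'$.

\begin{thm}\label{thm:complemented}
In the setting of Theorem~\ref{thm:main}, $\BMO(\Lambda)$ is isomorphic to a complemented subspace of $\BMO(\Lambda')$ if and only if $L\preceq L'$.
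\end{thm}

\begin{cor}\label{cor}
Let $\Lambda$ be a scale set for a group with $k$ parameters and $r$ weight rays.
\begin{enumerate}[(i)]
\item $H^1(\Lambda)$ is isomorphic to some $H^1(\delta^n)$ if and only if $r=k$. In particular, the Zygmund Hardy space is isomorphic to none of the product Hardy spaces.
\item The groups $\{(s,t,s+t,s+at):s,t\in\R\}$, $a>1$, have pairwise non--isomorphic Hardy spaces and pairwise non--isomorphic BMO spaces.
\item $\BMO(\delta^n)$ embeds complementably in $\BMO(\Lambda)$ if and only if $n\le k$, while $\BMO(\Lambda)$ embeds complementably in $\BMO(\delta^n)$ if and only if $n\ge r$.
\end{enumerate}
\end{cor}

In one parameter, the isomorphic type of $H^1$ retains almost nothing of the underlying geometry. Maurey~\cite{Ma} identified the Hardy spaces of the disc and of $\R^n$ with $H^1(\delta)$, and Wojtaszczyk~\cite{W83} did the same for the complex ball. The monograph~\cite{Mu} gives an account of this theory. The closest predecessor of our result is Bourgain's theorem~\cite{B82,B83a} that the spaces $H^1(\delta^n)$ are pairwise non--isomorphic. It is the case $L=\R^d$, $L'=\R^{d'}$ of Theorem~\ref{thm:main}, and our proof does not use it. Theorem~\ref{thm:main} shows that the number of parameters is only the first of many invariants. In Corollary~\ref{cor}(ii), for instance, the Banach space determines the cross--ratio of four rays.

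Our point of departure is the work of Lechner and M\"uller~\cite{LM}. They proved that $\BMO(\delta^2)$ is primary by combining Bourgain's localization method~\cite{B83b} with Ramsey theory for dyadic rectangles. There, combinatorial structure is used to build a factorization. Here we go in the opposite direction and extract combinatorial structure from an arbitrary factorization. The argument has three steps.
\begin{enumerate}[(i)]
\item Localization turns an isomorphism into factorizations
\begin{equation}\label{eq:diagram}
 \vcenter{\xymatrix{H^1(\Lambda_n)\ar[rr]^{\Id}\ar[dr]_E&&H^1(\Lambda_n)\\
 &H^1(\Lambda')\ar[ur]_P&}}
 \qquad \|E\|\|P\|\le C_0,
\end{equation}
where $\Lambda_n=\Lambda\cap[0,n]^d$ and $C_0$ does not depend on $n$.
\item From \eqref{eq:diagram} we deduce that every finite subset of $L$ can be mapped into $L'$ in such a way that each of its $d$ coordinate orders is preserved.
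\item We replace these order preserving maps by linear ones.
\end{enumerate}
The main difficulty is step (ii), since $E$ and $P$ need not be related to the Haar system in any way.

\subsection*{Organization of the paper}\hfill\\
Section~\ref{s:prelims} fixes notation and collects the tools. Section~\ref{s:local} solves the finite dimensional problem \eqref{eq:diagram}, granting the ordering theorem behind step (ii). That theorem is proved in Section~\ref{s:order}. In Section~\ref{s:global} we return to the infinite dimensional spaces and prove the results stated above.

\section{Preliminaries}\label{s:prelims}

\subsection*{Basic notation}\hfill\\
Scalars are real. We say that $X$ \emph{factors through} $Y$ with constant $C$ if there are operators $E:X\to Y$ and $P:Y\to X$ with $PE=\Id$ and $\|E\|\|P\|\le C$. A collection $\scr C$ of dyadic rectangles has Carleson constant
\[
 \cc{\scr C}=\sup_\Omega\frac1{|\Omega|}\sum_{R\in\scr C,\,R\subset\Omega}|R|.
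\]
We write $M$ for the maximal operator over all dyadic rectangles in $[0,1)^{d'}$. By Doob's inequality in each variable, its norm on $L^2$ is at most $2^{d'}$.

Let $\pi:[d]\to[d']$. A map $\mu$ from a subset of $\R^d$ to $\R^{d'}$ is \emph{$\pi$--monotone} if
\[
 u_i<v_i\quad\text{implies}\quad\mu(u)_{\pi(i)}<\mu(v)_{\pi(i)},\qquad i\in[d].
\]
It is \emph{monotone} if it is $\pi$--monotone for some $\pi$.

Let $\Lambda$ be a scale set for $L$, at Hausdorff distance less than $\rho$ from $L_+$ in the maximum norm. For $\lambda\in\Lambda$ fix $\bar\lambda\in L_+$ within distance $\rho$ of $\lambda$. We split $\Lambda$ into finitely many \emph{residue classes} by reducing all coordinates modulo a fixed integer larger than $4\rho$. If $\lambda,\kappa$ are in the same class, then
\begin{equation}\label{eq:bar}
 \lambda_i<\kappa_i\quad\text{implies}\quad\bar\kappa_i-\bar\lambda_i\ge(\kappa_i-\lambda_i)/2.
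\end{equation}

\subsection*{Factorizations of Gamlen--Gaudet type}\hfill\\
All factorizations that we construct come from the following variant of the block bases of Gamlen and Gaudet~\cite{GG}.

\begin{lem}\label{lem:gg}
Let $\Gamma\subset\N_0^d$, $\psi:\Gamma\to\N_0^{d'}$ and $\pi:[d]\to[d']$. Assume that for all $\lambda,\kappa\in\Gamma$ and $i\in[d]$ we have $\psi(\lambda)_{\pi(i)}\ge d\lambda_i$ and
\[
 \psi(\kappa)_{\pi(i)}-\psi(\lambda)_{\pi(i)}\ge d(\kappa_i-\lambda_i)
 \qquad\text{whenever }\lambda_i<\kappa_i.
\]
Then $H^1(\Gamma)$ factors through $H^1(\psi(\Gamma))$ with constant $1$.
\end{lem}

\begin{proof}
For each $i$ we choose distinct positive integers $p_i(r)\equiv i\pmod d$, where $1\le r\le\sup_\Gamma\lambda_i$, such that
\[
 p_i(r)\le\psi(\lambda)_{\pi(i)}\iff r\le\lambda_i,\qquad\lambda\in\Gamma.
\]
There is enough room for this. Indeed, if $l<l'$ are consecutive values of $\lambda_i$ on $\Gamma$, the corresponding values of $\psi(\lambda)_{\pi(i)}$ are separated by a gap of length at least $d(l'-l)$. The first assumption takes care of the smallest value of $\lambda_i$.

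Given $\omega\in[0,1)^{d'}$, read the binary digit number $p_i(r)$ of $\omega_{\pi(i)}$ as the digit number $r$ of $x_i$, and let $y$ collect the unused digits of $\omega$. In the independent variables $(x,y)$, the rectangles of level $\psi(\lambda)$ are the products of the rectangles $R\in\scr R_\lambda$ with the atoms of a finite partition in $y$. Note that $\psi$ is injective. Hence an element of $H^1(\psi(\Gamma))$ is described by step functions $c_R(y)$, and its norm is
\[
 \int\Big\|\sum_Rc_R(y)h_R\Big\|_{H^1(\Gamma)}\,dy.
\]
Let $E$ be the embedding by constant functions, and let $P$ be integration in $y$.
\end{proof}

We call $\Gamma\subset\N_0^d$ \emph{subordinate} to $L'$ if there are $\pi$, $\varepsilon>0$ and a map $\mu:\Gamma\to L'$, with coordinates bounded from below, such that
\[
 \mu(\kappa)_{\pi(i)}-\mu(\lambda)_{\pi(i)}\ge\varepsilon(\kappa_i-\lambda_i)
 \qquad\text{whenever }\lambda_i<\kappa_i.
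\]
For finite $\Gamma$ this just means that there is a monotone map $\Gamma\to L'$.

\begin{lem}\label{lem:sum}
Let $\Lambda'$ be a scale set for $L'$. If $\Gamma_1,\Gamma_2,\dots$ are subordinate to $L'$, then $(\sum_nH^1(\Gamma_n))_1$ factors through $H^1(\Lambda')$ with constant $1$. If $\Gamma_1$ is finite, then $H^1(\Gamma_1)$ factors with constant $1$ through some $H^1(\Lambda'_N)$.
\end{lem}

\begin{proof}
Fix $n$, let $\mu$ belong to $\Gamma_n$, and let $e\in L'$ have positive coordinates. Define $\psi_n(\lambda)$ so that $\psi_n(\lambda)+(n,\dots,n)$ is a point of $\Lambda'$ nearest to $s\mu(\lambda)+te$. Since $\mu(\lambda)_{\pi(i)}-\varepsilon\lambda_i$ is bounded from below, Lemma~\ref{lem:gg} applies to $\psi_n$ if first $s$ and then $t$ is chosen large. The rectangles inside $[2^{-n},2^{1-n})^{d'}$ with level in $\psi_n(\Gamma_n)+(n,\dots,n)$ span an isometric copy of $H^1(\psi_n(\Gamma_n))$. These cubes are disjoint, so the copies form an $\ell^1$ sum. The basis projection onto it has norm $1$.
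\end{proof}

\subsection*{A density theorem and an inequality}\hfill\\
We use the theorem of Furstenberg and Katznelson~\cite{FK} in the following form. It results from the statement for $\mathbb Z^r$ by considering the group generated by $F$.

\begin{thm}\label{thm:fk}
For every finite $F\subset L$ and $\delta>0$ there is a non--empty finite $V\subset L$ such that each $U\subset V$ with $|U|\ge\delta|V|$ contains a set $x+lF$ with $x\in L$ and $l\in\N$.
\end{thm}

We also need Finner's version of H\"older's inequality~\cite{Fi}. Let $r\ge1$ and let $f_0,\dots,f_r$ be non--negative functions on a finite product of probability spaces. If each variable occurs in at most $r$ of these $r+1$ functions, then
\begin{equation}\label{eq:finner}
 \int f_0f_1\cdots f_r\le\|f_0\|_r\|f_1\|_r\cdots\|f_r\|_r.
\end{equation}

\section{Localized factorization}\label{s:local}

\noindent
The next theorem decides when \eqref{eq:diagram} can be solved.

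\begin{thm}\label{thm:local}
Let $\Lambda,\Lambda'$ be scale sets for $L,L'$. The following are equivalent.
\begin{enumerate}[(i)]
\item $L\preceq L'$.
\item $(\sum_nH^1(\Lambda_n))_1$ factors through $H^1(\Lambda')$.
\item The spaces $H^1(\Lambda_n)$ factor through $H^1(\Lambda')$ with a common constant.
\end{enumerate}
\end{thm}

Besides Lemma~\ref{lem:sum} and Theorem~\ref{thm:fk}, the proof needs two ingredients.

\subsection*{The ordering theorem and the linearization theorem}\hfill\\
The first ingredient holds for an arbitrary set of levels in the target space. Its proof occupies Section~\ref{s:order}.

\begin{thm}\label{thm:order}
Let $\Lambda$ be a scale set for $L\subset\R^d$ and let $\Lambda'\subset\N_0^{d'}$. Assume that every $H^1(\Lambda_n)$ factors through $H^1(\Lambda')$ with constant $C_0$. Then there is $\delta=\delta(d,d',C_0)>0$ such that every finite $V\subset L$ has a subset $U$ with $|U|\ge\delta|V|$ which admits a monotone map $U\to\Lambda'$.
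\end{thm}

The second ingredient is proved at the end of this section.

\begin{thm}\label{thm:linear}
If every finite subset of $L$ admits a monotone map into $L'$, then $L\preceq L'$.
\end{thm}

\subsection*{Proof of Theorem~\ref{thm:local}}\hfill\\
Assume (i), and let $\Gamma$ be a finite subset of a residue class of $\Lambda$. By \eqref{eq:degeneration} and \eqref{eq:bar}, the map $\lambda\mapsto\Phi_N\bar\lambda$ is monotone on $\Gamma$ for large $N$. So $\Gamma$ is subordinate to $L'$. By unconditionality, $H^1(\Lambda_n)$ is isomorphic, uniformly in $n$, to the $\ell^1$ sum of its parts in the residue classes. Hence Lemma~\ref{lem:sum} gives (ii). Clearly (ii) implies (iii).

Assume (iii). In Theorem~\ref{thm:order}, restrict the map to a fixed proportion of $U$ on which it takes values in one residue class of $\Lambda'$, and compose it with $\lambda\mapsto\bar\lambda$. This yields $\delta'>0$ such that every finite $V\subset L$ has a subset of density at least $\delta'$ with a monotone map into $L'$. Translations and positive dilations preserve the coordinate orders. So by Theorem~\ref{thm:fk} every finite $F\subset L$ admits a monotone map into $L'$, and Theorem~\ref{thm:linear} gives (i).\qed

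\subsection*{Proof of Theorem~\ref{thm:linear}}\hfill\\
It suffices to treat one coordinate from each weight ray of $L$. Since $L$ contains a positive vector, we may then assume that any two coordinates are linearly independent on $L$.

For finite $F\subset L$ let $\mu_F:F\to L'$ be monotone. Take an ultrafilter on the finite subsets of $L$ which contains $\{F:v\in F\}$ for every $v$. Along it, the maps $\mu_F$ are $\pi$--monotone for a single $\pi$. Let ${}^*\R$ be the corresponding ultrapower of $\R$, and let $f_i(v)\in{}^*\R$ be the class of $(\mu_F(v)_{\pi(i)})_F$. Then
\begin{equation}\label{eq:f}
 u_i<v_i\quad\text{implies}\quad f_i(u)<f_i(v),
\end{equation}
and $(f_i(v))_i$ satisfies every real linear relation which holds for all $(w_{\pi(i)})_i$, $w\in L'$. We write $\st$ for the standard part of a finite element of ${}^*\R$.

\subsubsection*{Orders of magnitude}
An additive subgroup of ${}^*\R$ is \emph{convex} if it is an interval. The convex subgroups are linearly ordered by inclusion. We call such a group \emph{principal} if it is the smallest convex subgroup containing some given element. For a bounded open interval $I\subset\R$, let $O_i(I)\neq\{0\}$ be the convex subgroup generated by the differences $f_i(v)-f_i(u)$ with $u_i,v_i\in I$. If $I$ and $J$ intersect, then $O_i(I\cup J)$ is the larger of $O_i(I)$ and $O_i(J)$. If $\overline J\subset I$, then by \eqref{eq:f} the group $O_i(J)$ lies in a principal subgroup of $O_i(I)$.

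It follows that three distinct translates of $I$ with a common point cannot have the same non--principal group $O$. Indeed, the middle one is covered by two intersecting intervals whose closures lie in the outer ones. The groups of these two intervals are strictly smaller than $O$.

For $x\in L$ let $B_x$ be the open Euclidean ball in $L$ with center $x$ and radius $1$, and put $O_i^x=O_i(\{v_i:v\in B_x\})$. By \eqref{eq:f}, this group is generated already by the differences with $u,v\in B_x$. We claim that $x$ can be chosen so that
\begin{equation}\label{eq:generic}
 O_i^x=O_j^x\text{ with }i\ne j\quad\text{implies that $O_i^x$ is principal.}
\end{equation}
For $i\neq j$ take a short vector $w^{ij}\in L$ with $w^{ij}_j=0\ne w^{ij}_i$. On any segment $x+[0,1]w^{ij}$ the group with index $j$ is constant. By the preceding paragraph, \eqref{eq:generic} fails for the pair $(i,j)$ at no more than two points of the segment. Now let $x=\sum_{i\ne j}\xi_{ij}w^{ij}$, with $\xi_{ij}$ independent and uniform on $\{1/N,2/N,\dots,1\}$. Then \eqref{eq:generic} fails with probability at most $2d^2/N$, which proves the claim.

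\subsubsection*{Construction of the linear maps}
Fix such an $x$. List the distinct groups $O_i^x$ as $G_1\subsetneq\dots\subsetneq G_p$, and put $G_0=\{0\}$ and $K_s=\{i:O_i^x=G_s\}$. Let $N_s$ be the linear space of all vectors $(w_{\pi(i)})_{i\in K_1\cup\dots\cup K_s}$ with $w\in L'$. If $0<a\in G_s\setminus G_{s-1}$ and $u,v\in B_x$, the quotients $(f_i(v)-f_i(u))/a$ are infinitesimal for $i\in K_1\cup\dots\cup K_{s-1}$. Whenever they are finite for $i\in K_s$, their standard parts form a vector in $N_s$.

We claim that there are $c_i>0$, $i\in K_s$, such that for every $v\in L$ the vector
\begin{equation}\label{eq:vector}
 \text{with entries $c_iv_i$ on $K_s$ and $0$ on $K_1\cup\dots\cup K_{s-1}$}
\end{equation}
belongs to $N_s$. If $G_s$ is not principal, then $K_s=\{i\}$ by \eqref{eq:generic}. In that case we choose $a=f_i(v)-f_i(u)\notin G_{s-1}$ and obtain the $i$--th unit vector, which proves the claim.

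Otherwise let $a>0$ generate $G_s$, and put $g_i(u)=\st\big((f_i(u)-f_i(x))/a\big)$ for $u\in B_x$. Then $g=(g_i)$ maps $B_x$ into $N_s$. For $i\in K_s$ the function $g_i$ is not constant, and $u_i<v_i$ implies $g_i(u)\le g_i(v)$. Hence, outside countably many hyperplanes, $g_i(u)=\gamma_i(u_i)$ for a non--decreasing and non--constant function $\gamma_i$. Let $\varphi\ge0$ be smooth with compact support in $B_x$, and let $\varphi_i$ be the density of the image of $\varphi(u)\,du$ under $u\mapsto u_i$. If $\varphi$ is positive on a large enough part of $B_x$, then $c_i=\int\varphi_i\,d\gamma_i>0$ for all $i\in K_s$. Integration by parts shows that $-\int g\,\partial_v\varphi\in N_s$ is the vector \eqref{eq:vector}.

Finally, choose linear maps $\Psi_s:L\to L'$ such that $((\Psi_sv)_{\pi(i)})_{i\in K_1\cup\dots\cup K_s}$ is the vector \eqref{eq:vector}, and put $\Phi_n=\sum_sn^s\Psi_s$. For $i\in K_s$ we have
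\[
 n^{-s}(\Phi_nv)_{\pi(i)}=c_iv_i+O(1/n),
\]
and \eqref{eq:degeneration} follows.\qed

\section{Ordering the side lengths}\label{s:order}

\noindent
This section contains the proof of Theorem~\ref{thm:order}. We use the Haar coefficients of a factorization to select, at a random point $\omega$, pairs $(R,Q)$ consisting of a rectangle $R$ of the source and a rectangle $Q\ni\omega$ of the target. Boundedness of $E$ will force many of the selected $R$ to have common ancestors. Boundedness of $P$ will then force the sides of the selected $Q$ to be ordered.

Throughout, $c,C>0$ denote constants which depend only on $d$, $d'$ and $C_0$. Constants $C_V$ may also depend on $V$. None of them depends on the parameters $n$ and $\eta$ introduced below.

\subsection{A finite model}\hfill\\
We may assume that $|V|\ge2$ and, after a translation, that all coordinates of all points of $V$ are positive. Let $\beta$ be the least non--zero value of $|u_i-v_i|$ for $u,v\in V$, $i\in[d]$. Fix an even integer $q$ with
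\begin{equation}\label{eq:q}
 q\beta/2\ge v_i,\qquad v\in V,\ i\in[d].
\end{equation}
Let $n$ be a large integer. The group $G$ generated by $V$ is isomorphic to some $\mathbb Z^r$. Taking a large box in it, we find a finite $Z\subset G$ with
\begin{equation}\label{eq:folner}
 |Z\triangle(Z+q^tw)|\le|Z|/n,\qquad 1\le t\le n,\quad w\in\tfrac12(V+V).
\end{equation}

For $s\in\R$ put $\scr I_i(s)=\scr D_l$, where $l$ is the number of distinct values $y_i\le s$ with $y\in Z$. These partitions become finer as $s$ grows. If $y\in Z$ and $s<y_i$, then $\scr I_i(y_i)$ is strictly finer than $\scr I_i(s)$. For $I\in\scr I_i(s')$ and $s\le s'$, we write $I[s]$ for the member of $\scr I_i(s)$ that contains $I$. For $y\in Z$ put
\[
 \scr R(y)=\{R_1\times\dots\times R_d:R_i\in\scr I_i(y_i)\},
\]
and put $\scr R(y)=\emptyset$ for $y\in G\setminus Z$.

Let $\Gamma$ be the set of levels of the partitions $\scr R(y)$, $y\in Z$. Sending the level of $\scr R(y)$ to $y$ defines a monotone map $\Gamma\to L$. By Lemma~\ref{lem:sum} and the hypothesis, there are $E:H^1(\Gamma)\to H^1(\Lambda')$ and $P:H^1(\Lambda')\to H^1(\Gamma)$ with
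\[
 PE=\Id,\qquad\|E\|\le1,\qquad\|P\|\le C_0.
\]
From now on, $R$ denotes rectangles with level in $\Gamma$, and $Q$ rectangles with level in $\Lambda'$. Let $a(R,Q)$ and $b(R,Q)$ be the absolute values of the coefficients of $h_Q$ in $Eh_R$ and in $P^*h_R$. Since $\langle Eh_R,P^*h_R\rangle=|R|$, we may restrict $Q$ to a finite collection such that
\begin{equation}\label{eq:diag}
 \sum_Qa(R,Q)b(R,Q)|Q|\ge|R|/2\qquad\text{for all }R.
\end{equation}

The operators enter only through \eqref{eq:diag} and two further inequalities. Both come from averaging over signs, as is customary for lattices \cite{JMST}. For $c_R\ge0$, apply $E$ to $\sum\pm\sqrt{c_R}\,h_R$. Khintchine's inequality in Hilbert space gives
\begin{equation}\label{eq:A}
 \int\Big(\sum_{R,Q}c_R\,a(R,Q)^2\one_Q\Big)^{1/2}\le C\int\Big(\sum_Rc_R\one_R\Big)^{1/2}.
\end{equation}
Next, apply $P^*$ to $\sum_{R\in\scr C}\pm h_R$. By \eqref{eq:bmo} and averaging we obtain
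\[
 \sum_{R\in\scr C}\sum_{Q\subset\Omega}b(R,Q)^2|Q|\le C\cc{\scr C}|\Omega|.
\]
Integration over the level sets of a function $g\ge0$ yields
\begin{equation}\label{eq:B}
 \sum_{R\in\scr C}\sum_Qb(R,Q)^2|Q|\inf_Qg\le C\cc{\scr C}\int g.
\end{equation}

\subsection{Selecting rectangles at random}\hfill\\
We begin with a change of density. Put
\[
 S_y=\Big(\sum_{R\in\scr R(y)}\sum_Qa(R,Q)^2\one_Q\Big)^{1/2},\qquad
 S=\Big(\frac1{|Z|}\sum_{y\in Z}S_y^2\Big)^{1/2}.
\]
By \eqref{eq:A} we have $\int S_y\le C$ and $\int S\le C$. Following Rubio de Francia~\cite{RdF}, let $N=2^{d'+1}$ and define
\[
 W=\Big(\sum_{l\ge0}N^{-l}M^l\sqrt{1+S}\Big)^2,\qquad W_Q=\inf_QW.
\]
This is a step function with $W\ge1+S$, $\int W\le C$ and $M\sqrt W\le N\sqrt W$. By Chebyshev's inequality, with $K_0=4N^2$,
\begin{equation}\label{eq:half}
 W\le K_0W_Q\quad\text{on at least half of every }Q.
\end{equation}
From \eqref{eq:half} and from \eqref{eq:B}, respectively, we get
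\begin{gather}
 \sum_{R,Q}\frac{a(R,Q)^2}{W_Q}|Q|\le2K_0|Z|\int\frac{S^2}W\le C|Z|,\label{eq:a2}\\
 \sum_{R\in\scr R(y)}\sum_Qb(R,Q)^2W_Q|Q|\le C,\qquad y\in G.\label{eq:b2}
\end{gather}
Define
\[
 \theta(R,Q)=\min\big(a(R,Q)/W_Q,\ b(R,Q)\big)^2.
\]
For $x_1,x_2\ge0$ and $T\ge1$ we have $x_1x_2\le T\min(x_1,x_2)^2+(x_1^2+x_2^2)/T$. We apply this to $x_1=a(R,Q)/W_Q$ and $x_2=b(R,Q)$, and sum with the weights $W_Q|Q|$. For a large constant $T$, the estimates \eqref{eq:diag}, \eqref{eq:a2} and \eqref{eq:b2} give
\begin{equation}\label{eq:theta}
 \sum_{R,Q}\theta(R,Q)W_Q|Q|\ge c|Z|.
\end{equation}

For a constant $K\geq1$ and $y\in Z$ let
\[
 Q^y=\{\omega\in Q:W(\omega)\le K_0W_Q,\ S_y(\omega)\le KW_Q\}.
\]
If $|Q^y|<|Q|/4$, then $S_y>KW_Q$ on a quarter of $Q$, so that $(M\sqrt{S_y})^2\ge KW_Q/16$ on $Q$. By \eqref{eq:B} for $\scr C=\scr R(y)$, the pairs $(R,Q)$ with $R\in\scr R(y)$ and $|Q^y|<|Q|/4$ contribute at most $C/K$ to \eqref{eq:theta}. We may therefore fix $K$, depending only on $d,d',C_0$, so that
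\begin{equation}\label{eq:mass}
 \sum_{y\in Z}\sum_{R\in\scr R(y)}\sum_Q\theta(R,Q)\int_{Q^y}W\ge c|Z|.
\end{equation}
The definitions of $\theta$, $S_y$ and $Q^y$ also show that $\sum_{R\in\scr R(y)}\sum_Q\theta(R,Q)\one_{Q^y}\le K^2$.

Now choose $\omega\in[0,1)^{d'}$ with density $W/\int W$. Given $\omega$, and independently for each $y\in G$, select at most one pair $(R,Q)$ with $R\in\scr R(y)$. The pair $(R,Q)$ is selected with probability
\[
 p_y(R,Q\,|\,\omega)=K^{-2}\theta(R,Q)\one_{Q^y}(\omega).
\]
If a pair is selected, we call $y$ \emph{active} and denote the pair by $(R(y),Q(y))$. We write $R_i(y)$ and $Q_j(y)$ for the sides. Note that $\omega\in Q(y)$. From the construction and \eqref{eq:mass} we read off
\begin{gather}
 \frac1{|Z|}\sum_{y\in Z}\Prob(y\text{ is active})\ge c,\label{eq:P0}\\
 p_y(R,Q\,|\,\omega)\le C\,\frac{a(R,Q)^2\one_Q(\omega)}{W(\omega)^2}\,\one_{\{S_y\le KW\}}(\omega),\label{eq:P1}\\
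 p_y(R,Q\,|\,\omega)\,W(\omega)\le C\,b(R,Q)^2W_Q\one_{Q^y}(\omega).\label{eq:P2}
\end{gather}

\subsection{Combinatorial lemmas}\hfill\\
The first lemma says that the ancestors of the selected rectangles mostly come from a short list, which depends only on $\omega$.

\begin{lem}\label{lem:list}
Fix $i\in[d]$, $s\in\R$ and $0<\eta<1$. Let $y$ be a random point of $G$ with $y_i\ge s$, independent of $\omega$ and of the selections. For $A\in\scr I_i(s)$ put
\[
 g_A=\Big(\mathbb E_y\sum_{R\in\scr R(y),\,R_i\subset A}\ \sum_Qa(R,Q)^2\one_Q\Big)^{1/2},
\]
and let $\scr L=\{A:g_A(\omega)\ge\eta W(\omega)\}$. Then $\sum_A\int g_A\le C$, and
\[
 \Prob(|\scr L|>\eta^{-2})\le C\eta,\qquad
 \Prob\big(y\text{ is active and }R_i(y)[s]\notin\scr L\big)\le C\eta.
\]
\end{lem}

\begin{proof}
By \eqref{eq:A} we have $\int g_A\le C|A|$, which is the first assertion after summing over $A$. It follows that $\mathbb E|\scr L|\le\eta^{-1}\sum_A\int g_A\le C/\eta$, and Markov's inequality gives the second. By \eqref{eq:P1}, the last probability is at most
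\[
 C\sum_A\int_{\{g_A<\eta W\}}\frac{g_A^2}W\le C\eta\sum_A\int g_A\le C\eta.\qedhere
\]
\end{proof}

We now place a random homothetic copy of $V$ in $G$. Let $z\in Z$ and $t\in[n]$ be uniformly distributed, independent of each other and of all previous choices. Put
\[
 \tau v=z+q^tv.
\]
For $w\in\frac12(V+V)$, \emph{recentering at $w$} means replacing $\tau$ by $v\mapsto z+q^t(v-w)$. By \eqref{eq:folner}, this changes by at most $1/n$ the probability of any event expressed through $\tau$, $\omega$ and the selections.

For $u,v\in V$ we write $u\equiv v$ if $\tau u$ and $\tau v$ are active and
\[
 R_i(\tau u)[(\tau0)_i]=R_i(\tau v)[(\tau0)_i]\qquad\text{for all }i\in[d].
\]
This is an equivalence relation on the set of those $v\in V$ for which $\tau v$ is active.

\begin{lem}\label{lem:class}
There is $\delta_0=\delta_0(d,d',C_0)>0$ such that, for all large $n$, with probability at least $\delta_0$ some equivalence class has at least $\delta_0|V|$ elements.
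\end{lem}

\begin{proof}
Let $v$ be uniformly distributed on $V$ and independent of everything else. Recentering at each value of $v$ and using \eqref{eq:P0}, we see that $\tau v$ is active with probability at least $c-1/n$. For each fixed $z$ and $i$, apply Lemma~\ref{lem:list} with $s=z_i$ and $y=\tau v$, and call the list $\scr L_i$. Take for $\eta$ a small constant. Then, with probability at least $c/2$, the point $\tau v$ is active, and for all $i$ we have $|\scr L_i|\le\eta^{-2}$ and $R_i(\tau v)[z_i]\in\scr L_i$. The lists do not depend on the value of $v$. So the points $v$ with these properties lie in at most $\eta^{-2d}$ classes. Thus the density of the largest class has expectation at least $2\delta_0:=c\eta^{2d}/2$, and the lemma follows.
\end{proof}

Call $u\in V$ \emph{$i$--covered} if $\tau u$ is active and for every $j\in[d']$ there is $v\in V$ with
\[
 v_i>u_i,\qquad v\equiv u,\qquad Q_j(\tau v)\supset Q_j(\tau u).
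\]
This is the obstruction to monotonicity, and the next lemma is the heart of the proof. Roughly speaking, the points $v$ which cover $u$ share an interval $A$ that is finer than $R_i(\tau u)$. Since the coordinates of $\omega$ are independent, the rectangle $Q(\tau u)$ must then predict $A$. The Carleson estimate \eqref{eq:B} allows this for only a bounded number of the $n$ scales.

\begin{lem}\label{lem:covered}
For all $u\in V$, $i\in[d]$ and $0<\eta<1$,
\[
 \Prob(u\text{ is $i$--covered})\le C_V\big(\eta^{1/d'}+\eta^{-4}/n\big).
\]
\end{lem}

\begin{proof}
We may assume that $V^+=\{v\in V:v_i>u_i\}$ is not empty. Let $w$ be the midpoint of $u$ and a point of $V^+$ with least $i$--th coordinate. Then
\begin{equation}\label{eq:w}
 u_i+\beta/2\le w_i\le v_i-\beta/2,\qquad v\in V^+.
\end{equation}

\smallskip\noindent\textbf{Step 1: Equivalent points rarely separate.}
Let $v,v'\in V^+$ with $v_i\le v_i'$. We claim that
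\begin{equation}\label{eq:split}
 \Prob\Big(v\equiv v'\text{ and }R_i(\tau v)[(\tau w)_i]\ne R_i(\tau v')[(\tau w)_i]\Big)
 \le C\eta+2\eta^{-4}/n.
\end{equation}
Recenter at $v$ and fix $z$. Apply Lemma~\ref{lem:list} with $s=z_i$, where $y$ equals $\tau v$ or $\tau v'$ with probability $1/2$ each. Up to probability $C\eta$, the event in \eqref{eq:split} implies that $|\scr L|\le\eta^{-2}$ and that some $A,A'\in\scr L$ satisfy
\[
 A[z_i-q^tv_i]=A'[z_i-q^tv_i],\qquad
 A[z_i-q^t(v_i-w_i)]\ne A'[z_i-q^t(v_i-w_i)].
\]
By \eqref{eq:q} and \eqref{eq:w} we have $q(v_i-w_i)\ge v_i$. So for a given pair $A,A'$ this holds for at most one $t$. The list is independent of $t$, and \eqref{eq:split} follows.

\smallskip\noindent\textbf{Step 2: A common interval.}
Now recenter at $w$ and fix $z$. Then $\tau w=z$, and $\tau u$ is the point $y_t=z+q^t(u-w)$. Apply Lemma~\ref{lem:list} with $s=z_i$ and $y=\tau v$, where $v$ is uniform on $V^+$. For $A\in\scr I_i(z_i)$ put
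\[
 \Omega_A=\{g_A\ge\eta W\},\qquad A_t=A[z_i-q^tw_i].
\]
By Step 1 and Lemma~\ref{lem:list}, we may discard an event of total probability at most $C_V(\eta+\eta^{-4}/n)$ and assume the following. If $u$ is $i$--covered, then there is $A\in\scr I_i(z_i)$ such that
\begin{enumerate}[(a)]
\item $\omega\in\Omega_A$;
\item $y_t$ is active and $R_i(y_t)\subset A_t$;
\item for every $j\in[d']$ there is $v\in V^+$ such that $\tau v$ is active, $R_i(\tau v)\subset A$ and $Q_j(\tau v)\supset Q_j(y_t)$.
\end{enumerate}
We say that $Q$ \emph{predicts} $A$ if $|Q\cap\Omega_A|>\eta|Q|$. We distinguish two cases, and our estimates will be uniform in $z$.

\smallskip\noindent\textbf{Step 3: The case that $Q(y_t)$ predicts $A$.}
We first show that
\[
 \scr C_A=\bigcup_{t=1}^n\{R\in\scr R(y_t):R_i\subset A_t\}
 \qquad\text{satisfies}\qquad\cc{\scr C_A}\le3.
\]
Only the indices $t$ with $y_t\in Z$ matter. By \eqref{eq:q}, \eqref{eq:w} and $u_i>0$,
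\[
 z_i-q^tw_i<(y_t)_i\le z_i-q^{t-1}w_i.
\]
Hence, if $t'<t$ are two such indices and $I\in\scr I_i((y_t)_i)$, then $|A_{t'}|\le|I|\le|A_t|/2$. Let $\scr J$ be the set of $i$--th sides of the rectangles in $\scr C_A$. For $I\in\scr J$ with index $t$, the members of $\scr J$ inside $I$ have total length at most $|I|+\sum_{t'<t}|A_{t'}|\le3|I|$. Passing to maximal intervals, we get $\cc{\scr J}\le3$. Rectangles of $\scr C_A$ with the same $i$--th side have the same index, so they are disjoint. Fubini's theorem now gives $\cc{\scr C_A}\le3$.

If $Q$ predicts $A$, then $(M\sqrt{g_A})^2\ge\eta^3W_Q$ on $Q$. By \eqref{eq:P2}, \eqref{eq:B} and Lemma~\ref{lem:list}, the probability that (b) holds for some $A$ predicted by $Q(y_t)$ is at most
\[
 \frac C{n\eta^3}\sum_A\sum_{R\in\scr C_A}\sum_Qb(R,Q)^2|Q|\inf_Q(M\sqrt{g_A})^2
 \le\frac C{n\eta^3}\sum_A\int g_A\le\frac C{n\eta^3}.
\]

\smallskip\noindent\textbf{Step 4: The case that $Q(y_t)$ does not predict $A$.}
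Here we fix $t$ as well. Condition (c) provides distinct points $v^1,\dots,v^r\in V^+$ and a partition $[d']=J_1\cup\dots\cup J_r$, with $1\le r\le d'$, such that $v^l$ serves all $j\in J_l$. There are at most $|V|^{d'}$ possibilities, and we fix one of them. We also fix a possible value $(R,Q)$ of the pair selected at $y_t$.

For $\omega\in Q$ let
\[
 \widetilde\varphi_A^{\,l}(\omega)=W_Q^{-2}\sum a(R',Q')^2\one_{Q'}(\omega),
\]
where the sum extends over all $R'\in\scr R(\tau v^l)$ with $R_i'\subset A$, and all $Q'$ with $Q_j'\supset Q_j$ for every $j\in J_l$. Put $\varphi_A^l=\widetilde\varphi_A^{\,l}$ at the points where $\sum_{A'}\widetilde\varphi_{A'}^{\,l}\le K^2K_0^2$, and $\varphi_A^l=0$ elsewhere. Then $\sum_A\varphi_A^l\le C$. The essential point is that, as a function on $Q$,
\begin{equation}\label{eq:indep}
 \varphi_A^l\text{ does not depend on the variables }\omega_j,\ j\in J_l.
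\end{equation}
Let $\omega\in Q^{y_t}$, so that $W_Q\le W(\omega)\le K_0W_Q$. If $S_{\tau v^l}(\omega)\le KW(\omega)$, then $\sum_A\widetilde\varphi_A^{\,l}(\omega)\le K^2K_0^2$. So by \eqref{eq:P1}, the conditional probability that the pair selected at $\tau v^l$ satisfies (c) for $A$ and all $j\in J_l$ is at most $C\varphi_A^l(\omega)$.

Let $\nu$ be normalized Lebesgue measure on $Q$. If $Q$ does not predict $A$, then \eqref{eq:indep} and \eqref{eq:finner} give
\[
 \int\one_{\Omega_A}\prod_{l=1}^r\varphi_A^l\,d\nu
 \le\eta^{1/r}\prod_{l=1}^r\|\varphi_A^l\|_{L^r(\nu)}
 \le C\eta^{1/d'}\prod_{l=1}^r\Big(\int\varphi_A^l\,d\nu\Big)^{1/r}.
\]
By H\"older's inequality, the sum of these terms over $A$ is at most $C\eta^{1/d'}$.

The points $y_t,\tau v^1,\dots,\tau v^r$ are distinct, so their selections are independent given $\omega$. We use (a) and \eqref{eq:P2}, and sum over $(R,Q)$. By \eqref{eq:b2}, the present case has probability at most
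\[
 C|V|^{d'}\eta^{1/d'}\sum_{R\in\scr R(y_t)}\sum_Qb(R,Q)^2W_Q|Q|\le C_V\eta^{1/d'}.
\]
Adding the bounds from Steps 2, 3 and 4 proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:order}}\hfill\\
Choose first $\eta$ small and then $n$ large. By Lemma~\ref{lem:covered}, the probability that some $u\in V$ is $i$--covered for some $i$ is then less than $\delta_0$. By Lemma~\ref{lem:class}, there is an outcome in which no point is covered and some equivalence class $U_0$ has at least $\delta_0|V|$ elements.

For $u\in U_0$ let $\mu(u)\in\Lambda'$ be the level of $Q(\tau u)$. Since $u$ is not $i$--covered, there is an index $j=\pi_u(i)$ such that $Q_j(\tau v)\not\supset Q_j(\tau u)$ for all $v\in U_0$ with $v_i>u_i$. Both intervals are dyadic and contain $\omega_j$. Hence $Q_j(\tau v)\subsetneq Q_j(\tau u)$, that is, $\mu(u)_j<\mu(v)_j$. There are $(d')^d$ possible maps $\pi_u$. Thus $\pi_u$ equals a fixed $\pi$ on a set $U\subset U_0$ with $|U|\ge\delta_0(d')^{-d}|V|$, and $\mu$ is $\pi$--monotone on $U$.\qed

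\section{Localization and classification}\label{s:global}

\noindent
We come back to the infinite dimensional spaces and recall what is to be shown.

\begin{thm*}[\textbf{Main Theorem~\ref{thm:main}}]
For scale sets $\Lambda,\Lambda'$ of dilation groups $L,L'$, the following are equivalent: (i) $H^1(\Lambda)$ and $H^1(\Lambda')$ are isomorphic; (ii) $\BMO(\Lambda)$ and $\BMO(\Lambda')$ are isomorphic; (iii) $L$ and $L'$ are equivalent.
\end{thm*}

\noindent
Three steps remain. We pass between BMO and its finite dimensional pieces, we show that $\preceq$ is antisymmetric up to equivalence, and we apply Pe\l czy\'nski's decomposition method. The first step proves Theorem~\ref{thm:complemented}. It uses Wojtaszczyk's device~\cite{W79} of passing to an $\ell^\infty$ sum, as do \cite{B83b,LM}.

\begin{proof}[Proof of Theorem~\ref{thm:complemented}]
The space $\BMO(\Lambda)$ factors through $(\sum_n\BMO(\Lambda_n))_\infty$. Indeed, send a function to the sequence of its partial Haar sums, and return by a weak$^*$ limit along a free ultrafilter. If $L\preceq L'$, then the $\ell^\infty$ sum factors through $\BMO(\Lambda')$, by Theorem~\ref{thm:local}(ii) and duality.

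Conversely, assume that $\BMO(\Lambda)$ factors through $\BMO(\Lambda')$. Put $X=H^1(\Lambda_n)$ and $Y=H^1(\Lambda')$. Then $X^*$ factors through $Y^*$ with a constant independent of $n$. Since $X$ has finite dimension, this factorization has the form $TP^*=\Id$, with $P:Y\to X$ and $T:Y^*\to X^*$. Apply the principle of local reflexivity \cite[II.E]{W91} to $T^*(X)\subset Y^{**}$ and $P^*(X^*)\subset Y^*$. It yields $E:X\to Y$ with $\|E\|\le2\|T\|$ and $PE=\Id$. By Theorem~\ref{thm:local} we have $L\preceq L'$.
\end{proof}

\begin{lem}\label{lem:antisym}
If $L\preceq L'$, then $\dim L\le\dim L'$, and $L$ has at most as many weight rays as $L'$. If also $L'\preceq L$, then $L$ and $L'$ are equivalent.
\end{lem}

\begin{proof}
By \eqref{eq:degeneration}, $\Phi_n$ is injective for large $n$, and coordinates with the same value of $\pi$ span the same ray. After keeping one coordinate from each weight ray of $L$ and of $L'$, the map $\pi$ is therefore injective. This proves the first assertion.

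Assume in addition that $L'\preceq L$. Then $d=d'$ and $\dim L=\dim L'=k$, and after relabeling $\pi$ is the identity. Let $B,B'$ be $d\times k$ matrices whose columns are bases of $L,L'$. Now \eqref{eq:degeneration} says that $D_nB'T_n\to B$, where $D_n$ is diagonal with entries $c_{n,i}$ and $T_n$ is a $k\times k$ matrix. For the minors indexed by the $k$--element sets $J\subset[d]$ we obtain
\[
 \det B_J=\lim_n\ \det T_n\cdot\prod_{i\in J}c_{n,i}\cdot\det B'_J.
\]
So $\det B_J\neq0$ implies $\det B'_J\ne0$. By symmetry, $B$ and $B'$ have equally many non--zero minors. Hence these occur for the same sets $J$.

For these $J$, the quotients $\det B_J/\det B'_J$ have a common sign. The logarithms of their absolute values form a limit of vectors $(\alpha+\sum_{i\in J}\alpha_i)_J$. Such vectors form a linear subspace, so the limit is of the same form. If $D$ is the diagonal matrix with the corresponding entries $e^{\alpha_i}$, then $B$ and $DB'$ have proportional Pl\"ucker coordinates. Thus $L=DL'$, and the two groups are equivalent.
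\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By duality, (i) implies (ii). By Theorem~\ref{thm:complemented} and Lemma~\ref{lem:antisym}, (ii) implies (iii).

Assume (iii), and let $\Phi:L\to L'$ be an equivalence. Every coordinate of $\Phi v$ is a fixed positive multiple of a coordinate of $v$, and conversely. In particular $\Phi(L_+)\subset L'_+$. By \eqref{eq:bar}, the map $\lambda\mapsto\Phi\bar\lambda$ shows that each residue class of $\Lambda$ is subordinate to $L'$. We list each class infinitely often and apply Lemma~\ref{lem:sum}. It follows that $X=\ell^1(H^1(\Lambda))$ factors through $H^1(\Lambda')$. By symmetry, $H^1(\Lambda')$ factors through $H^1(\Lambda)$, and hence through $X$. Since $X$ is isometric to $\ell^1(X)$, the decomposition method \cite[II.B]{W91} shows that $H^1(\Lambda')$ is isomorphic to $X$. The same holds with $\Lambda$ in place of $\Lambda'$, which gives (i).
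\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) The weight rays span $L^*$. So $L$ is equivalent to some $\R^n$ precisely when $r=k$. For the Zygmund group we have $k=2$ and $r=3$.

(ii) The four rays lie in a quadrant and have slopes $0,1,a,\infty$. An equivalence must preserve the pair of extreme rays. It therefore acts on slopes by $x\mapsto cx$ or by $x\mapsto c/x$. In both cases the ratio $a$ of the larger to the smaller interior slope is unchanged.

(iii) By Theorem~\ref{thm:complemented} and Lemma~\ref{lem:antisym}, both conditions are necessary. If $n\le k$, choose $n$ coordinates which are independent on $L$. A linear right inverse of the projection of $L$ onto them shows that $\R^n\preceq L$. If $n\ge r$, listing one coordinate from each weight ray shows that $L\preceq\R^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} A.~Bernard, \emph{Espaces $H^1$ de martingales \`a deux indices. Dualit\'e avec les martingales de type BMO}, Bull. Sci. Math. (2) \textbf{103} (1979), 297--303.

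\bibitem{B82} J.~Bourgain, \emph{The non-isomorphism of $H^1$-spaces in one and several variables}, J. Funct. Anal. \textbf{46} (1982), 45--57.

\bibitem{B83a} J.~Bourgain, \emph{The non-isomorphism of $H^1$-spaces in a different number of variables}, Bull. Soc. Math. Belg. S\'er. B \textbf{35} (1983), 127--136.

\bibitem{B83b} J.~Bourgain, \emph{On the primarity of $H^\infty$-spaces}, Israel J. Math. \textbf{45} (1983), 329--336.

\bibitem{CF} S.-Y.~A. Chang and R.~Fefferman, \emph{Some recent developments in Fourier analysis and $H^p$-theory on product domains}, Bull. Amer. Math. Soc. \textbf{12} (1985), 1--43.

\bibitem{FP} R.~Fefferman and J.~Pipher, \emph{Multiparameter operators and sharp weighted inequalities}, Amer. J. Math. \textbf{119} (1997), 337--369.

\bibitem{Fi} H.~Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. \textbf{20} (1992), 1893--1901.

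\bibitem{FK} H.~Furstenberg and Y.~Katznelson, \emph{An ergodic Szemer\'edi theorem for commuting transformations}, J. Analyse Math. \textbf{34} (1978), 275--291.

\bibitem{GG} J.~L.~B. Gamlen and R.~J. Gaudet, \emph{On subsequences of the Haar system in $L_p[0,1]$}, Israel J. Math. \textbf{15} (1973), 404--413.

\bibitem{HLMV} T.~Hyt\"onen, K.~Li, H.~Martikainen and E.~Vuorinen, \emph{Multiresolution analysis and Zygmund dilations}, arXiv:2203.15777.

\bibitem{JMST} W.~B. Johnson, B.~Maurey, G.~Schechtman and L.~Tzafriri, \emph{Symmetric structures in Banach spaces}, Mem. Amer. Math. Soc. \textbf{19} (1979), no.~217.

\bibitem{LaM} M.~Lacey and J.~Metcalfe, \emph{Paraproducts in one and several parameters}, Forum Math. \textbf{19} (2007), 325--351.

\bibitem{LM} R.~Lechner and P.~F.~X. M\"uller, \emph{Localization and projections on bi-parameter BMO}, Q. J. Math. \textbf{66} (2015), 1069--1101; arXiv:1410.8786.

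\bibitem{Ma} B.~Maurey, \emph{Isomorphismes entre espaces $H^1$}, Acta Math. \textbf{145} (1980), 79--120.

\bibitem{Mu} P.~F.~X. M\"uller, \emph{Isomorphisms between $H^1$ spaces}, Monografie Matematyczne (N.S.) 66, Birkh\"auser, Basel, 2005.

\bibitem{RS} F.~Ricci and E.~M. Stein, \emph{Multiparameter singular integrals and maximal functions}, Ann. Inst. Fourier \textbf{42} (1992), 637--670.

\bibitem{RdF} J.~L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. \textbf{106} (1984), 533--547.

\bibitem{W79} P.~Wojtaszczyk, \emph{On projections in spaces of bounded analytic functions with applications}, Studia Math. \textbf{65} (1979), 147--173.

\bibitem{W83} P.~Wojtaszczyk, \emph{Hardy spaces on the complex ball are isomorphic to Hardy spaces on the disc, $1\le p<\infty$}, Ann. of Math. \textbf{118} (1983), 21--34.

\bibitem{W91} P.~Wojtaszczyk, \emph{Banach spaces for analysts}, Cambridge Studies in Advanced Mathematics 25, Cambridge University Press, 1991.

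\end{thebibliography}

\end{document}
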